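\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{hyperref}

\renewcommand{\proofname}{\bf Proof}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\ZZ{\mathcal{Z}}
\def\I{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title[A short proof of stability of overshoots]{A short proof of stability of overshoots of zero mean random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mijatovi\'c and Vysotsky showed that the successive overshoots above zero of a zero mean random walk with arithmetic or spread out increments converge in total variation to an explicit law. We give a short proof from first principles, which needs neither the theory of irreducible Markov chains nor recurrence of the walk. It rests on the fact that a path with a non-negative starting point and non-increasing increments has no up-crossings of zero. The same argument yields uniform ergodicity when the variance is finite, and geometric ergodicity when the increments are attracted to a two-sided stable law of index $\alpha\in(1,2)$. In the latter case the geometric bound with weight $1+x^\gamma$, $\gamma>0$, holds if and only if $\gamma<\alpha-1$. This corrects the range of $\gamma$ stated in their preprint.
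\end{abstract}

\maketitle

\section{Introduction}

Consider a random walk $S_n=S_0+X_1+\ldots+X_n$ on the real line whose i.i.d.\ increments satisfy
\begin{equation}\label{eq:mean}
0<\E|X_1|<\infty,\qquad \E X_1=0.
\end{equation}
Such a walk {\it oscillates}, i.e.\ it is a.s.\ unbounded from above and from below. Hence the times
$$
T_0:=0,\qquad T_n:=\inf\{k>T_{n-1}: S_{k-1}<0\le S_k\},\quad n\in\N,
$$
are finite, and the {\it overshoots} $O_n:=S_{T_n}$ form a Markov chain.

Let $\ZZ$ be the closed subgroup of $\R$ generated by the support of $X_1$. Either $\ZZ=d\Z$ with $d>0$, and then $X_1$ is called {\it arithmetic}, or $\ZZ=\R$, and then we put $d:=0$. Let $\lambda$ be $d$ times the counting measure on $\ZZ$ in the first case and the Lebesgue measure in the second. We call $X_1$ {\it spread out} if the law of $X_1+\ldots+X_k$ has a non-zero absolutely continuous part for some $k$.

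The main theorem of Mijatovi\'c and Vysotsky~\cite{MV} (Theorem~\ref{thm:conv} below) states that if $X_1$ is arithmetic or spread out, then for every starting point in $\ZZ$ the law of $O_n$ converges in total variation to
$$
\pi_+(dx):=\frac{2}{\E|X_1|}\,\P(X_1>x)\,\lambda(dx),\qquad x\in\ZZ\cap[0,\infty).
$$
Their proof has four stages. Invariance of $\pi_+$ is obtained by writing the transition kernel as a product of two reversible kernels. Next, the absolutely continuous part of the law of $O_1$ is shown to be equivalent to $\pi_+$, using recurrence of the walk and permutations of its increments. The general convergence theorem for irreducible aperiodic chains~\cite[Theorem~4]{RR} then gives the result for almost every starting point. Lastly, the exceptional set is shown to be empty. Other approaches to invariance, in greater generality, are developed in~\cite{MV1,MV2,V}, but we know of no other proof of the convergence.

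Our purpose is to give a simpler proof. Its main ingredient is the inequality
\begin{equation}\label{eq:key}
K(x,B)\ \ge\ \frac1{k!}\,\E_x K(S_k,B),\qquad x\ge0,\ k\in\N,
\end{equation}
where $K(x,B):=\P_x(O_1\in B)$ and the subscript indicates the value of $S_0$. It follows at once by sorting the first $k$ increments. By~\eqref{eq:key}, any overlap between the laws of walks started at different points passes to their first overshoots, so we never have to find out where the overshoot can land. This gives a minorization that is uniform on bounded sets, and a one-step contraction estimate completes the proof. Invariance of $\pi_+$ takes one change of variables. The whole argument is in Sections~\ref{sec:stat} and~\ref{sec:conv}. Beyond oscillation of the walk, it uses only the Markov property and basic measure theory.

Several of the ideas are borrowed. Permuting increments comes from~\cite[Proposition~4]{MV}, where the negative steps are put first in order to steer the walk to a prescribed position before the crossing. We use the opposite order, which works wherever the path ends. The decay of the singular part of the law of $S_k$ removes the exceptional set in~\cite{MV}; here it gives tightness. The contraction estimate is Doeblin's classical cancellation of common mass.

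Section~\ref{sec:rate} derives the rates of convergence from the same estimate. The limit theorems of Stone, Rogozin and Dynkin, which are used for this in~\cite{MV}, are not needed. One statement has to be changed: in the stable case, \cite[Theorem~3]{MV} allows some exponents $\gamma\ge\alpha-1$, and we show in Section~\ref{sec:remarks} that it is false for all of these. That section also treats the entrances of the walk into an interval. All references to~\cite{MV} are to its arXiv version.

\section{Stationary distributions of overshoots}\label{sec:stat}

\subsection{Setting and results}
In this section $S$ is any oscillating random walk, and~\eqref{eq:mean} is not required. The walk always starts in $\ZZ$. Put $S_k':=S_k-S_0$, $\ZZ^+:=\ZZ\cap[0,\infty)$ and $\ZZ^-:=\ZZ\cap(-\infty,0)$. For a measure $\mu$, possibly infinite, write $\P_\mu:=\int\P_x\,\mu(dx)$. Let $U_n:=S_{T_n-1}$ be the {\it undershoots}. Define $O_n^\downarrow$ and $U_n^\downarrow$ in the same way as $O_n$ and $U_n$, using the times $k$ at which $S_k<0\le S_{k-1}$. Finally, set
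$$
\pi_+(dx):=c\,\P(X_1>x)\lambda(dx)\ \text{ on }\ZZ^+,\qquad
\pi_-(dx):=c\,\P(X_1\le x)\lambda(dx)\ \text{ on }\ZZ^-,
$$
where $c:=2/\E|X_1|$ if $X_1$ is integrable and $c:=1$ otherwise. The total masses are $c\,\E X_1^+$ and $c\,\E X_1^-$, so under~\eqref{eq:mean} both measures are probabilities.

\begin{theorem}[{\cite[Theorem~1]{MV}}]\label{thm:stat}
Suppose that $S$ oscillates, and let $n\in\N$. Under $\P_{\pi_+}$, both $O_n$ and $-U_n-d$ have the law $\pi_+$. Under $\P_{\pi_-}$, both $O_n^\downarrow$ and $-U_n^\downarrow-d$ have the law $\pi_-$.
\end{theorem}

To treat the two half-lines together, for a Borel set $A\subset\ZZ$ put $A^c:=\ZZ\setminus A$ and
$$
\mu_A(dx):=\I_A(x)\,\P(x-X_1\notin A)\,\lambda(dx),\qquad \tau:=\inf\{k\ge0:S_k\notin A\}.
$$
The measure $\mu_A$ is the entrance measure of~\cite{MV1,MV2}, and identity~\eqref{eq:occ} below is a formula of Kac type, cf.~\cite{MV1}.

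\begin{proposition}\label{prop:exit}
Suppose that for each $u\in A$, both $(u+S_k')_{k\ge0}$ and $(u-S_k')_{k\ge0}$ leave $A$ a.s. Then under $\P_{\mu_A}$, the law of $S_\tau$ is $\mu_{A^c}$ and the law of $S_{\tau-1}$ is $\I_A(u)\P(u+X_1\notin A)\lambda(du)$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:stat}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:stat}]
We have $\pi_\pm=c\,\mu_{\ZZ^\pm}$. Start the walk under either of these measures and apply Proposition~\ref{prop:exit} to the two half-lines in turn, using the strong Markov property. Then every $O_n$ has the law $\pi_+$ and every $O_n^\downarrow$ has the law $\pi_-$. Moreover, $U_n$ has the $\lambda$-density $c\,\P(X_1\ge-u)$ on $\ZZ^-$, and $U_n^\downarrow$ has the $\lambda$-density $c\,\P(X_1<-u)$ on $\ZZ^+$. The substitution $x=-u-d$ turns these into the densities of $\pi_+$ and $\pi_-$, up to $\lambda$-null sets.
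\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:exit}]
Let $X_0$ be one more independent copy of $X_1$. For Borel $B\subset A$ and $k\ge0$,
\begin{align*}
\P_{\mu_A}(S_k\in B,\tau>k)
&=\E\int\I\bigl(x-X_0\notin A,\ x+S_j'\in A\text{ for }0\le j\le k,\ x+S_k'\in B\bigr)\lambda(dx)\\
&=\int_B\P\bigl(u-S_j'\in A\text{ for }0\le j\le k,\ u-S_{k+1}'\notin A\bigr)\lambda(du).
\end{align*}
Here we substituted $u=x+S_k'$ and renamed $X_k,\ldots,X_0$ as $X_1,\ldots,X_{k+1}$. The last integrand is the probability that $u-S'$ first leaves $A$ at time $k+1$. These probabilities add up to one, so
\begin{equation}\label{eq:occ}
\sum_{k\ge0}\P_{\mu_A}(S_k\in B,\tau>k)=\lambda(B).
\end{equation}
Making one more step, we see that $(S_{\tau-1},S_\tau)$ has the law $\lambda(du)\P(u+X_1\in dy)$ on $A\times A^c$. Its first marginal is as claimed. By shift invariance of $\lambda$, the second one is $\P(y-X_1\in A)\lambda(dy)$ on $A^c$, which is $\mu_{A^c}$.
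\end{proof}

\section{Convergence to the stationary distribution}\label{sec:conv}

From now on we assume~\eqref{eq:mean} and that $X_1$ is arithmetic or spread out. For a signed measure $\sigma=\sigma^+-\sigma^-$, put $|\sigma|:=\sigma^++\sigma^-$ and $\sigma K:=\int K(x,\cdot)\sigma(dx)$. If $\sigma(\ZZ)=0$, then $\|\sigma\|_\TV:=\sup_B|\sigma(B)|$ is the common mass of $\sigma^+$ and $\sigma^-$.

\begin{theorem}[{\cite[Theorem~2]{MV}}]\label{thm:conv}
If~\eqref{eq:mean} holds and $X_1$ is arithmetic or spread out, then
$$
\lim_{n\to\infty}\|\P_x(O_n\in\cdot)-\pi_+\|_\TV=0\qquad\text{for every }x\in\ZZ.
$$
\end{theorem}

We deduce this from the following two facts.

\begin{proposition}\label{prop:minor}
For every $R>0$ there is a non-zero measure $\nu$ such that $K(x,\cdot)\ge\nu$ for all $x\in\ZZ\cap[0,R]$.
\end{proposition}

\begin{proposition}\label{prop:tight}
For every $x\in\ZZ$, we have $\lim_{R\to\infty}\limsup_{n\to\infty}\P_x(O_n>R)=0$.
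\end{proposition}

\begin{proof}[\bf Proof of Theorem~\ref{thm:conv}]
Fix $R$ and let $\delta\in(0,1]$ be the mass of the corresponding $\nu$. Let $\sigma$ be a signed measure on $\ZZ^+$ of total mass zero. Each of $\sigma^+$ and $\sigma^-$ gives $[0,R]$ mass at least $t:=\|\sigma\|_\TV-|\sigma|((R,\infty))$. Thus $\sigma K$ is the difference of the non-negative measures $\sigma^\pm K-t\nu$, each of mass $\|\sigma\|_\TV-t\delta$. Therefore
\begin{equation}\label{eq:contr}
\|\sigma K\|_\TV\le(1-\delta)\|\sigma\|_\TV+\delta\,|\sigma|((R,\infty)).
\end{equation}
By Theorem~\ref{thm:stat}, the measures $\sigma_n:=\P_x(O_n\in\cdot)-\pi_+$ satisfy $\sigma_{n+1}=\sigma_nK$. Put $\sigma=\sigma_n$ in~\eqref{eq:contr}, pass to upper limits and cancel $\delta$:
$$
\limsup_{n\to\infty}\|\sigma_n\|_\TV\le\limsup_{n\to\infty}\P_x(O_n>R)+\pi_+((R,\infty)).
$$
By Proposition~\ref{prop:tight}, the right-hand side vanishes as $R\to\infty$.
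\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:minor}]
We first prove~\eqref{eq:key}. To up-cross zero, a walk started at $x\ge0$ must make a negative step and, later, a positive one. Hence $T_1>k$ on the event $D:=\{X_1\ge\ldots\ge X_k\}$, and the Markov property gives
$$
K(x,B)\ge\E_x[K(S_k,B);D]\ge\frac1{k!}\,\E_xK(S_k,B).
$$
The second inequality holds because the $k!$ events obtained from $D$ by permuting $X_1,\ldots,X_k$ cover the probability space, and such permutations change neither $S_k$ nor the joint law of the increments.

It now suffices to find $m\in\N$ and a non-zero measure $\eta$ such that
\begin{equation}\label{eq:overlap}
\text{for each }x\in\ZZ\cap[0,R]\text{ there is }k\in\{1,\ldots,m\}\text{ with }\P_x(S_k\in\cdot)\ge\eta.
\end{equation}
Indeed, by~\eqref{eq:key} we can then take $\nu:=\eta K/m!$.

\underline{Arithmetic distributions.} The set $\Sigma$ of all atoms of $S_1',S_2',\ldots$ is closed under addition and generates the group $d\Z$. Hence $d=a-b$ for some $a,b\in\Sigma$. Fix an integer $N\ge R/d$. From each point $id$ with $0\le i\le N$, the walk reaches the point $id+ib+(N-i)a=Na$ with positive probability. So~\eqref{eq:overlap} holds with $\eta$ a small point mass at $Na$.

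\underline{Spread out distributions.} We use the standard smoothing argument, cf.~\cite[Section~VII.1]{Asmussen}. For some $l$ we have $\P(S_l'\in du)\ge f(u)du$, where $f\ge0$ is bounded and has positive integral. The function $f*f$ is continuous, hence positive on some open interval $I$. Then $f^{*2j}$ is continuous and positive on the interval $jI$, which is longer than $R+1$ for large $j$. For such $j$ and $m:=2jl$, there are $a\in\R$ and $\eps>0$ such that $\P(S_m'\in du)\ge\eps\,du$ on $[a-R,a+1]$. So~\eqref{eq:overlap} holds with $\eta(du):=\eps\I_{[a,a+1]}(u)du$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:tight}]
Let $q_k$ be the mass of the $\lambda$-singular part of the law of $S_k'$. Convolution with an absolutely continuous measure is absolutely continuous, so $q_{k+l}\le q_kq_l$. Some $q_k$ is less than one (all of them vanish if $d>0$), hence $\sum_kq_k<\infty$.

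Given $\eps>0$, fix $n\in\N$ with $\sum_{k\ge n}q_k\le\eps$. Since $O_n$ is one of $S_n,S_{n+1},\ldots$, the $\lambda$-singular part of its law has mass at most $\eps$. Since $0\le O_n<X_{T_n}$, this law is carried by the set $\{y\ge0:\P(X_1>y)>0\}$. Its absolutely continuous part therefore has a density $g$ with respect to $\pi_+$. Choose $C$ with $\int(g-C)^+d\pi_+\le\eps$. Then the law of $O_n$ is at most $C\pi_+$ plus a measure of mass at most $2\eps$. As $\pi_+K=\pi_+$, the same is true at all later times. Thus
$$
\P_x(O_j>R)\le C\pi_+((R,\infty))+2\eps,\qquad j\ge n,
$$
and it remains to let $R\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Rate of convergence}\label{sec:rate}

For $\gamma\ge0$ and a signed measure $\sigma$ on $\ZZ^+$, put $\|\sigma\|_{V_\gamma}:=\int(1+y^\gamma)|\sigma|(dy)$, where $y^0:=1$.

We write $X_1\in\mathcal D(\alpha,\beta)$ if $X_1$ is in the domain of attraction of a stable law with index $\alpha\in(1,2)$ and skewness $\beta\in(-1,1)$. We use only the classical description of this class~\cite[Section~XVII.5]{Feller}: the function $F(t):=\P(|X_1|>t)$ is regularly varying of index $-\alpha$, and
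\begin{equation}\label{eq:tails}
\P(\pm X_1>t)/F(t)\to b_\pm:=(1\pm\beta)/2>0,\qquad t\to\infty.
\end{equation}
By Karamata's theorem~\cite[Section~1.5.6]{BGT}, it follows that
\begin{equation}\label{eq:karamata}
\E[X_1^2;|X_1|\le t]\sim\frac{\alpha}{2-\alpha}t^2F(t),\qquad
\E[|X_1|;|X_1|>t]\sim\frac{\alpha}{\alpha-1}tF(t).
\end{equation}
By~\eqref{eq:tails}, the moments of $\pi_+$ of positive order less than $\alpha-1$ are finite, and those of order greater than $\alpha-1$ are infinite. If instead $\E X_1^2<\infty$, then $\pi_+$ and $\pi_-$ have finite means.

\begin{theorem}[{cf.~\cite[Theorem~3]{MV}}]\label{thm:rate}
In the setting of Theorem~\ref{thm:conv}, suppose that either $\E X_1^2<\infty$ and $\gamma\in\{0,1\}$, or $X_1\in\mathcal D(\alpha,\beta)$ and $0<\gamma<\alpha-1$. Then there are $C>0$ and $r\in(0,1)$ such that
\begin{equation}\label{eq:rate}
\|\P_x(O_n\in\cdot)-\pi_+\|_{V_\gamma}\le C(1+x^\gamma)r^n,\qquad x\in\ZZ^+,\ n\in\N.
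\end{equation}
\end{theorem}

We need only one new ingredient, a drift condition. Below, $\tau$ is the exit time of $S$ from the half-line, $\ZZ^+$ or $\ZZ^-$, that contains $S_0$.

\begin{proposition}\label{prop:drift}
Under the assumptions of Theorem~\ref{thm:rate} with $\gamma>0$, there are $\rho\in(0,1)$, $L>0$ and a function $V(x)=a_+(x^+)^\gamma+a_-(x^-)^\gamma$ with $a_\pm>0$ such that
\begin{equation}\label{eq:drift}
\E_xV(S_\tau)\le\rho V(x)+L,\qquad x\in\ZZ.
\end{equation}
If $\E X_1^2<\infty$, then also $\sup_{x\in\ZZ}\P_x(|S_\tau|>y)\to0$ as $y\to\infty$.
\end{proposition}

The next argument is a version of the proof of Harris' theorem by Hairer and Mattingly~\cite{HM}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:rate}]
There are a $\pi_+$-integrable function $W\ge0$ on $\ZZ^+$ and constants $\rho\ge0$ and $L,M,R>0$ such that
$$
\E_xW(O_1)\le\rho W(x)+L\ \text{ on }\ZZ^+,\qquad \rho+2L/M<1,\qquad W\ge2M\ \text{ on }(R,\infty).
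$$
For $\gamma>0$, take $W(x):=x^\gamma$, apply~\eqref{eq:drift} twice, and choose first $M$ and then $R$ large. For $\gamma=0$, use the last claim of Proposition~\ref{prop:drift} to choose $R$ with $\sup_x\P_x(O_1>R)\le1/8$, and take $W:=\I_{(R,\infty)}$, $\rho:=0$, $L:=1/8$, $M:=1/2$.

With $\sigma_n$ as above, put $m_n:=\|\sigma_n\|_\TV$ and $w_n:=M^{-1}\int W\,d|\sigma_n|$ for $n\ge0$. From~\eqref{eq:contr} and the inequality $|\sigma_nK|\le|\sigma_n|K$ we get
$$
m_{n+1}\le(1-\delta)m_n+\frac\delta2\,w_n,\qquad w_{n+1}\le\rho w_n+\frac{2L}{M}\,m_n.
$$
Hence $\max(m_n,w_n)\le r^n\max(m_0,w_0)$, where $r:=\max(1-\delta/2,\rho+2L/M)<1$. Also, $m_0\le1$ and $Mw_0\le W(x)+\int W d\pi_+$. This gives~\eqref{eq:rate}, since its left-hand side equals $2m_n+Mw_n$ if $\gamma>0$ and $4m_n$ if $\gamma=0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:drift}]
\underline{The case $\E X_1^2<\infty$.} Consider the absolute values of the strict ladder heights of $S'$, descending if $x\ge0$ and ascending if $x<0$. They form a renewal process. Let $H$ be its first step and let $G$ be its renewal measure, including the atom at zero. Since $\tau$ is a ladder time, $H\le|S_0|+|S_\tau|$. Starting the walk under $\pi_+$ (resp.\ $\pi_-$) and using Proposition~\ref{prop:exit}, we get
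$$
\E H\le\int|y|\,(\pi_++\pi_-)(dy)<\infty.
$$

Every interval of length one has $G$-measure at most $C:=G([0,1])<\infty$. Decomposing according to the last ladder height before $\tau$, we obtain for $y\ge0$,
$$
\P_x(|S_\tau|>y)\le\int_{[0,|x|]}\P(H>|x|-z+y)\,G(dz)\le C\sum_{0\le j\le|x|}\P(H>j+y).
$$
As $\E H<\infty$, this tends to zero as $y\to\infty$, uniformly in $x$. Integrating in $y$ gives $\E_x|S_\tau|\le C\sum_{0\le j\le|x|}\E(H-j)^+$. The terms of this sum tend to zero, so~\eqref{eq:drift} holds with $V(x)=|x|$ and $\rho=1/2$.

\underline{The case $X_1\in\mathcal D(\alpha,\beta)$.} We use Lyapunov functions of the form
$$
f(u)=a(u^+)^s+a'(u^-)^s,\qquad a,a'\ge0,\quad 0<s<1.
$$
Powers with weights depending on the half-line were used to study recurrence of heavy-tailed walks by Menshikov, Petritis and Wade~\cite{MPW}. Put
$$
\hat f(u):=f(1+u)-f(1)-f'(1)u,\qquad J(f):=\int\hat f\,d\Lambda,
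$$
where $\Lambda(du):=\alpha b_\pm|u|^{-\alpha-1}du$ for $\pm u>0$. The function $\hat f$ is continuous and is $O(\min(u^2,|u|))$. Since $\E X_1=0$,
$$
\frac{\E f(x+X_1)-f(x)}{x^sF(x)}=\frac{\E\hat f(X_1/x)}{F(x)}\to J(f),\qquad x\to\infty.
$$
Indeed, by~\eqref{eq:tails} the measures $\P(X_1/x\in\cdot)/F(x)$ converge weakly to $\Lambda$ on $\{\eps<|u|\le1/\eps\}$, and by~\eqref{eq:karamata} the complement of this set contributes $O(\eps^{2-\alpha}+\eps^{\alpha-1})$ in the limit.

Suppose that $J(f)<0$. Then $\E f(x+X_1)\le f(x)$ for all $x\ge x_0$, with some $x_0>0$. Let $\theta$ be a finite stopping time such that $S_k\ge0$ for $k<\theta$. Then $f(x_0+S_{n\wedge\theta})$ is a non-negative supermartingale. Since $f(x_0+\cdot)-f$ is bounded, Fatou's lemma gives a constant $L_f$ such that
\begin{equation}\label{eq:super}
J(f)<0\quad\Longrightarrow\quad\E_xf(S_\theta)\le f(x)+L_f,\qquad x\in\ZZ^+.
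\end{equation}

We now compute $J$ for $f_\pm(u):=(u^\pm)^{\alpha-1}$. For $u\ne0$,
$$
\psi(u):=\frac{((1+u)^+)^\alpha-1-\alpha u}{|u|^\alpha}\qquad\text{satisfies}\qquad\psi'(u)=-\frac{\alpha\hat f_+(u)}{u|u|^\alpha}.
$$
Since $\psi(-\infty)=\psi(0\pm)=0$ and $\psi(+\infty)=1$, we get $J(f_+)=-b_+$. Further,
$$
J(f_-)=b_-\int_1^\infty\alpha(v-1)^{\alpha-1}v^{-\alpha-1}dv=b_-\Bigl[(1-1/v)^\alpha\Bigr]_1^\infty=b_-.
$$
Thus $J(\varphi)=0$ for $\varphi:=b_-f_++b_+f_-$. (This function has the familiar shape of the potential kernel of a stable process.)

Take $V:=\varphi^t$ with $t:=\gamma/(\alpha-1)\in(0,1)$. Strict concavity of $z\mapsto z^t$ gives $\hat V(u)<t\varphi(1)^{t-1}\hat\varphi(u)$, except at the two points where $\varphi(1+u)=\varphi(1)$. Hence $J(V)<0$. By linearity, $J(f)<0$ also for $f:=V+\eps V\I_{(-\infty,0)}$ with small $\eps>0$. Then~\eqref{eq:super} with $\theta=\tau$ reads
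$$
(1+\eps)\E_xV(S_\tau)\le V(x)+L_f,\qquad x\in\ZZ^+.
$$
Passing from $S$ to $-S$ swaps $b_+$ and $b_-$ and replaces $V(u)$ by $V(-u)$. So a bound of the same form holds for $x\in\ZZ^-$, and~\eqref{eq:drift} follows.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The entrance chain into an interval}
Let $A:=[0,h]\cap\ZZ$ with $h>0$, and let $O_n^{(h)}$ be the position of $S$ just after its $n$-th jump from $A^c$ into $A$. This chain is discussed in~\cite[Section~5.1]{MV}. By the Chung--Fuchs theorem~\cite{CF}, under~\eqref{eq:mean} both $S$ and $-S$ a.s.\ visit each non-empty open subset of $\ZZ$ infinitely often. Thus Proposition~\ref{prop:exit} applies to $A$ and to $A^c$. The finite measure $\mu_A$ is non-zero by~\eqref{eq:occ}, so $\pi_h:=\mu_A/\mu_A(A)$ is a stationary distribution of $O^{(h)}$.

Take $R=h$ in~\eqref{eq:overlap}. We may assume that $\eta$ is carried by $(h,\infty)$: convolve it with the law of $S_j'$ for a large $j$, restrict it to this half-line, and increase $m$ by $j$. A concave path that starts in $A$ and ends above $h$ never jumps from $A^c$ into $A$. Hence the proof of Proposition~\ref{prop:minor} gives a measure $\nu$ of mass $\delta>0$ such that $\P_x(O_1^{(h)}\in\cdot)\ge\nu$ for all $x\in A$. Then~\eqref{eq:contr} holds for this chain without the last term, and
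$$
\sup_{x\in\ZZ}\|\P_x(O_n^{(h)}\in\cdot)-\pi_h\|_\TV\le(1-\delta)^{n-1},\qquad n\in\N.
$$
This needs no assumptions beyond those of Theorem~\ref{thm:conv}.

\subsection{The range of exponents in the stable case}
For $X_1\in\mathcal D(\alpha,\beta)$, bound~\eqref{eq:rate} is stated in~\cite[Theorem~3]{MV} for $0<\gamma<\alpha\min(p,1-p)$, where $p\in(1-1/\alpha,1/\alpha)$ is the positivity parameter of the stable law. This range is strictly larger than $(0,\alpha-1)$. However, the proof of~\cite[Proposition~6]{MV} uses the inequality $\sin(\pi(\alpha-\gamma))<0$, which in that range holds only for $\gamma<\alpha-1$. The restriction cannot be removed.

\begin{proposition}
In the setting of Theorem~\ref{thm:conv}, let $X_1\in\mathcal D(\alpha,\beta)$ and $\gamma\ge\alpha-1$. Then~\eqref{eq:rate} fails for all $C>0$ and $r\in(0,1)$.
\end{proposition}

\begin{proof}
We have $J(f_+)<0$. By dominated convergence, there are $s\in(\alpha-1,1)$ and $\eps>0$ such that $f(u):=(u^+)^s+\eps(u^-)^s$ satisfies $J(f)<0$, both for $S$ and for $-S$. Applying~\eqref{eq:super} at successive crossings gives constants $C_n$ such that
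\begin{equation}\label{eq:smoment}
\E_xO_n^s\le C_n(1+x^s),\qquad x\in\ZZ^+,\ n\in\N.
\end{equation}
If $\gamma>\alpha-1$, then the moment of order $\min(\gamma,s)$ is finite for $O_n$ and infinite for $\pi_+$. So the left-hand side of~\eqref{eq:rate} is infinite for all $x$ and $n$.

Suppose that~\eqref{eq:rate} holds with $\gamma=\alpha-1$. Together with~\eqref{eq:smoment}, it implies that $\int y^\gamma\pi_+(dy)<\infty$. Fix $n$ with $Cr^n<1$. Then
$$
\limsup_{x\to\infty}\E_x(O_n/x)^\gamma\le Cr^n<1,\qquad\limsup_{x\to\infty}\E_x(O_n/x)^s\le C_n.
$$
By H\"older's inequality, $\limsup_{x\to\infty}\E_x(O_n/x)^t<1$ for some $t\in(\gamma,s)$ close to $\gamma$. Using~\eqref{eq:smoment} for bounded $x$, we find $\rho\in(0,1)$ and $L>0$ such that $\E_xO_n^t\le\rho x^t+L$ on $\ZZ^+$. Iterating gives $\sup_j\E_0O_{jn}^t\le L/(1-\rho)$. By Theorem~\ref{thm:conv}, $\pi_+$ then has a finite moment of order $t>\alpha-1$, which is a contradiction.
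\end{proof}

\end{document}
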